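\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\SMR}{\mathrm{SMR}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stochastic maximal regularity and analyticity]{A short proof that stochastic maximal $L^p$-regularity implies analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
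In this note we give an elementary proof of a theorem of Agresti and Veraar: if an operator $A$ has stochastic maximal $L^p$-regularity, then the semigroup generated by $-A$ is analytic. The original argument relies on cotype, a Littlewood--Paley decomposition and embeddings for vector-valued Besov spaces. We replace it by the scalar It\^o isometry and two applications of the resolvent identity. Short proofs of exponential stability and of the independence of the time interval are included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is concerned with necessary conditions for optimal regularity of the solution to
\begin{equation}\label{eq:SEE}
dU+AU\,dt=G\,dW_H,\qquad U(0)=0,
\end{equation}
where $-A$ generates a $C_0$-semigroup $S$ on a UMD space $X$ with type $2$. One speaks of stochastic maximal $L^p$-regularity on $(0,T)$, and writes $A\in\SMR(p,T)$, if $U$ gains half a power of $A$ over $G$ in the $L^p$-sense. Sufficient conditions were found by van Neerven, Veraar and Weis \cite{NVW12}, and applications to nonlinear equations are surveyed in \cite{AVsurvey}. Agresti and Veraar \cite{AV} developed a stochastic counterpart of Dore's deterministic theory \cite{Dore}. Their central result, \cite[Theorem 4.1]{AV}, states that $A\in\SMR(p,T)$ forces $S$ to be analytic. Their proofs of exponential stability, of the independence of $T$ and of the weighted estimates all build on it.

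The proof in \cite{AV} has three stages, which we describe for exponentially stable $S$. First, $t\mapsto A^{1/2}S(t)x$ is estimated in the space $\gamma(\R_+;X)$ of radonifying operators. Second, this is converted into an estimate for $t\mapsto A^{1/q}S(t)x$ in $L^q(\R_+;X)$, where $q$ exceeds the cotype of $X$. Outside Hilbert spaces this stage, \cite[Lemma 4.4]{AV}, carries the difficulty. It combines a Littlewood--Paley decomposition of the orbit, moment inequalities, the comparison of $\gamma$-norms with Besov norms from \cite{KNVW}, and a Sobolev embedding. Third, analyticity is deduced from the $L^q$-estimate, by a criterion which is attributed there to Bounit, Driouich and El-Mennaoui \cite[Proposition 2.7]{BDE}.

Among later developments we mention the independence of $p$ in \cite{LV}, the geometric obstructions in \cite{LNVW}, where analyticity is a standing assumption, and the characterization by upper square function estimates in \cite[Theorem 6.3]{New}. We have seen the last preprint only in excerpts. With this reservation, the argument just described is the only earlier proof of the analyticity theorem known to us.

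Our aim is to show that all three stages can be replaced by a few lines. In Section \ref{s:analytic} we prove \cite[Theorem 4.1]{AV} for all $p\in[2,\infty)$ and $T\in(0,\infty]$. After a translation of $A$, the steps are as follows:
\begin{itemize}
\item the scalar It\^o isometry and the Cauchy--Schwarz inequality give
\[\|A^{1/2}(\lambda+A)^{-1}\|\leq K(\Re\lambda)^{-1/2},\qquad \Re\lambda>0;\]
\item the resolvent identity then shows that $N=\|\lambda(\lambda+A)^{-1}\|$ satisfies
\[N\leq \sup_{t\geq0}\|S(t)\|+4K^2\sqrt N.\]
\end{itemize}
Thus $N$ is bounded on the right half-plane, which is the textbook criterion for analyticity. The geometry of $X$ is needed only to give a meaning to \eqref{eq:SEE}.

The ideas in the first step are known. The test function is the one of \cite[Lemma 4.2]{AV}, although we extract less from it. The resolvent bound is the condition of G.~Weiss \cite{Weiss91} for the observation operator $A^{1/2}$, and deriving it by integration against exponentials is standard in control theory (see also \cite{LeM}). The simplification comes from the second step, which shows that this condition alone implies analyticity. The small shift of $\lambda$ used there is a familiar device in stability theory, cf.\ \cite{Weiss88}.

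As complements we reprove exponential stability \cite[Proposition 4.8]{AV} in Subsection \ref{ss:stability} and the independence of the time interval \cite[Theorem 5.2]{AV} in Section \ref{s:interval}. Neither is needed for the main theorem. We do not revisit the perturbation theory or the weighted theory of \cite{AV}, and no result of that paper is used in our proofs.

\subsubsection*{Notation}
The growth bound of $S$ is denoted by $\omega_0(-A)$. The symbol $\eqsim_{p,X}$ stands for a two-sided estimate with constants depending only on $p$ and $X$. All spaces are nonzero, and $X$ is complex. For real $X$ one passes to the complexification, to which \eqref{eq:SMR} below extends by splitting $G$ into real and imaginary parts.

\section{Preliminaries}

\subsection{Semigroups and square roots}\label{ss:semigroups}
Let $-A$ generate a $C_0$-semigroup $S$ on a Banach space $X$, and suppose that $M:=\sup_{t\geq0}\|S(t)\|<\infty$. For $\Re\lambda>0$ the resolvent $(\lambda+A)^{-1}$ is the Laplace transform of $S$. In particular, $\|r(r+A)^{-1}\|\leq M$ for $r>0$. By \cite[Theorem II.4.6]{EN}, $S$ is a bounded analytic semigroup if and only if
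\begin{equation}\label{eq:sectorial}
\sup_{\Re\lambda>0}\|\lambda(\lambda+A)^{-1}\|<\infty.
\end{equation}

We need only the basic properties of the square root (see \cite[Section 3.1]{Haase}). The operator $A^{1/2}$ is closed, satisfies $A^{1/2}A^{1/2}=A$, and commutes with the semigroup and the resolvent. Hence $A^{1/2}(\lambda+A)^{-1}$ is bounded. If $A$ is invertible, then so is $A^{1/2}$. Finally, $D((w+A)^{1/2})=D(A^{1/2})$ for $w>0$, with equivalent graph norms.

\subsection{Stochastic integration}
Let $W_H$ be a cylindrical Brownian motion in a real Hilbert space $H$, defined on a probability space $\Omega$ with filtration $\F$. For a unit vector $h\in H$, the process $\beta(t)=W_H(t)h$ is a standard Brownian motion. For complex-valued $\phi\in L^2(0,t)$ the It\^o isometry reads
\begin{equation}\label{eq:Ito}
\E\Big|\int_0^t\phi(s)\,d\beta(s)\Big|^2=\int_0^t|\phi(s)|^2\,ds.
\end{equation}

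We write $\gamma(H,X)$ for the space of $\gamma$-radonifying operators (see \cite[Chapter 9]{HNVW}). In Section \ref{s:analytic} only the rank one operator $h\otimes x$ occurs, and its norm is $\|x\|$. The closure of the adapted step processes in $L^p(\Omega\times(0,T);\gamma(H,X))$ is denoted by $L^p_{\F}(\Omega\times(0,T);\gamma(H,X))$. If $X$ is a UMD space with type $2$ and $p\in[2,\infty)$, then stochastic integration over a bounded interval maps this space boundedly into $L^p(\Omega;X)$ (see \cite{NVW07}). Bounded operators and functionals on $X$ can be moved inside the integral.

\section{Stochastic maximal $L^p$-regularity}

Let $-A$ generate a $C_0$-semigroup $S$, not necessarily bounded, on a UMD space $X$ with type $2$. The mild solution of \eqref{eq:SEE} is
\[S\diamond G(t):=\int_0^tS(t-s)G(s)\,dW_H(s).\]
The following notion is that of \cite[Definition 3.1]{AV}.

\begin{definition}\label{def:SMR}
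Let $p\in[2,\infty)$, $T\in(0,\infty]$ and $w>\omega_0(-A)$, and put $B:=(w+A)^{1/2}$. We write $A\in\SMR(p,T)$ if there is a $C>0$ such that, for every $G\in L^p_{\F}(\Omega\times(0,T);\gamma(H,X))$, one has $S\diamond G\in D(B)$ almost everywhere and
\begin{equation}\label{eq:SMR}
\|B(S\diamond G)\|_{L^p(\Omega\times(0,T);X)}\leq C\|G\|_{L^p(\Omega\times(0,T);\gamma(H,X))}.
\end{equation}
\end{definition}

Since $B$ is invertible, $\|B\cdot\|$ is equivalent to the graph norm of $B$. By Subsection \ref{ss:semigroups}, a change of $w$ therefore affects only the value of $C$.

\section{Analyticity and exponential stability}\label{s:analytic}

We can now state the theorem of Agresti and Veraar.

\begin{theorem}\label{thm:analytic}
Let $-A$ generate a $C_0$-semigroup $S$ on a UMD space $X$ with type $2$. If $A\in\SMR(p,T)$ for some $p\in[2,\infty)$ and $T\in(0,\infty]$, then $S$ is analytic.
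\end{theorem}

The probabilistic part of the proof is Lemma \ref{lem:weak}, and the operator-theoretic part is Proposition \ref{prop:criterion}.

\subsection{A weak square function estimate}

\begin{lemma}\label{lem:weak}
Let $A\in\SMR(p,T)$, with $B$ and $C$ as in Definition \ref{def:SMR}. Let $\tau\in(0,\infty)$ satisfy $2\tau\leq T$. Then for all $x\in D(A)$ and $f\in L^2(0,\tau)$,
\begin{equation}\label{eq:weak}
\Big\|\int_0^\tau f(s)S(s)Bx\,ds\Big\|\leq\sqrt2\,C\,\|f\|_{L^2(0,\tau)}\|x\|.
\end{equation}
\end{lemma}

\begin{proof}
Take $G=\one_{(0,2\tau]}\,h\otimes x$ with $\|h\|=1$, and put $U=S\diamond G$ and $\beta=W_H(\cdot)h$. Since $B^{-1}$ is bounded and commutes with $S$,
\[BU(t)=\int_0^tS(t-s)Bx\,d\beta(s),\qquad 0<t<2\tau.\]
Let $x^*\in X^*$ with $\|x^*\|\leq1$ and set $\phi(s)=\langle S(s)Bx,x^*\rangle$. For $t\in(\tau,2\tau)$, the isometry \eqref{eq:Ito} gives
\[\|\phi\|_{L^2(0,\tau)}\leq\|\phi\|_{L^2(0,t)}=\|\langle BU(t),x^*\rangle\|_{L^2(\Omega)}\leq\|BU(t)\|_{L^p(\Omega;X)}.\]
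Integrating the $p$-th power over $t\in(\tau,2\tau)$ and using \eqref{eq:SMR}, we find
\[\tau\|\phi\|_{L^2(0,\tau)}^p\leq2\tau\,C^p\|x\|^p.\]
As $p\geq2$, it follows that $\|\phi\|_{L^2(0,\tau)}\leq\sqrt2\,C\|x\|$. Now apply the Cauchy--Schwarz inequality to $\int_0^\tau f\phi\,ds$ and take the supremum over $x^*$.
\end{proof}

\subsection{A resolvent condition for analyticity}

\begin{proposition}\label{prop:criterion}
Let $-A$ generate a $C_0$-semigroup $S$ on a Banach space, with $\|S(t)\|\leq M$ for all $t\geq0$. Suppose that
\begin{equation}\label{eq:Weiss}
\|A^{1/2}(\lambda+A)^{-1}\|\leq K(\Re\lambda)^{-1/2},\qquad\Re\lambda>0.
\end{equation}
Then $\|\lambda(\lambda+A)^{-1}\|\leq2M+16K^4$ for $\Re\lambda>0$. In particular, $S$ is a bounded analytic semigroup.
\end{proposition}

\begin{proof}
Write $R_z=(z+A)^{-1}$. Fix $\lambda$ with $\Re\lambda>0$ and put
\[r=|\lambda|,\qquad\delta=\|R_\lambda\|^{-1},\qquad N=r\|R_\lambda\|.\]
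The resolvent identity gives $R_\lambda=R_{\lambda+\delta}(I+\delta R_\lambda)$. Hence, by \eqref{eq:Weiss} at the point $\lambda+\delta$,
\begin{equation}\label{eq:half}
\|A^{1/2}R_\lambda\|\leq2\|A^{1/2}R_{\lambda+\delta}\|\leq2K\delta^{-1/2}=2K\|R_\lambda\|^{1/2}.
\end{equation}
Next, since $\lambda(r+A)-r(\lambda+A)=(\lambda-r)A$, we have
\[\lambda R_\lambda-rR_r=(\lambda-r)AR_rR_\lambda=(\lambda-r)\,(A^{1/2}R_r)\,(A^{1/2}R_\lambda).\]
We bound the three factors on the right using $|\lambda-r|\leq2r$, \eqref{eq:Weiss} at the point $r$, and \eqref{eq:half}. This yields
\[N\leq M+2r\cdot Kr^{-1/2}\cdot2K\|R_\lambda\|^{1/2}=M+4K^2\sqrt N\leq M+8K^4+\tfrac12N.\]
As $N$ is finite, $N\leq2M+16K^4$. Thus \eqref{eq:sectorial} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Fix $\tau\in(0,\infty)$ with $2\tau\leq T$. Choose $w>\max\{\omega_0(-A),0\}$ so large that $e^{-w\tau}\|S(\tau)\|\leq\frac12$, and let $B$ and $C$ correspond to this $w$. For $\Re\lambda>0$, $\mu=\lambda+w$ and $x\in D(A)$ we have
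\[\big(I-e^{-\mu\tau}S(\tau)\big)B(\mu+A)^{-1}x=\int_0^\tau e^{-\mu s}S(s)Bx\,ds.\]
Here $\|e^{-\mu\tau}S(\tau)\|\leq\frac12$, and $s\mapsto e^{-\mu s}$ has norm at most $(2\Re\lambda)^{-1/2}$ in $L^2(0,\tau)$. Therefore Lemma \ref{lem:weak} gives
\[\tfrac12\|B(\lambda+w+A)^{-1}x\|\leq C(\Re\lambda)^{-1/2}\|x\|.\]
Since $D(A)$ is dense, $w+A$ satisfies \eqref{eq:Weiss} with $K=2C$. By Proposition \ref{prop:criterion} the bounded semigroup $(e^{-wt}S(t))_{t\geq0}$ is analytic, and hence so is $S$.
\end{proof}

\begin{remark}
The proof shows that, on any Banach space, an estimate of the form \eqref{eq:weak} for one $\tau>0$ and one $w>\omega_0(-A)$ implies analyticity. Indeed, one passes to a larger value $w'$ by applying the bounded operator $(w'+A)^{1/2}B^{-1}$ to the integral. Now \eqref{eq:weak} bounds the operator norm of $f\mapsto\int_0^\tau f(s)S(s)Bx\,ds$, whereas the hypothesis of \cite[Proposition 4.6]{AV} bounds its $\gamma$-norm, which dominates the operator norm. Consequently, that proposition holds without its assumption of finite cotype.
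\end{remark}

\subsection{Exponential stability}\label{ss:stability}
For $T=\infty$, Lemma \ref{lem:weak} also locates the spectrum. The reasoning is the classical one for weakly $L^2$-stable semigroups (cf.\ \cite{Weiss88}). It takes the place of the stochastic Datko--Pazy theorem used in \cite{AV}.

\begin{proposition}\label{prop:stability}
In the setting of Theorem \ref{thm:analytic}, if $T=\infty$, then $\omega_0(-A)<0$.
\end{proposition}

\begin{proof}
Put $L=\sqrt2\,C\|B^{-1}\|$. Applying $B^{-1}$ in \eqref{eq:weak} and using density, we obtain
\[\Big\|\int_0^\tau f(s)S(s)x\,ds\Big\|\leq L\|f\|_{L^2(0,\tau)}\|x\|,\qquad\tau>0,\ x\in X.\]
Let $\Re\lambda>0$. The choice $f(s)=\one_{(\tau',\tau)}(s)e^{-\lambda s}$ shows that the improper integral $\int_0^\infty e^{-\lambda s}S(s)x\,ds$ converges and has norm at most $L(2\Re\lambda)^{-1/2}\|x\|$. Whenever this integral converges for all $x$, one has $\lambda\in\rho(-A)$ and the integral equals $(\lambda+A)^{-1}x$ (see \cite[Theorem II.1.10]{EN}). By the Neumann series,
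\[\operatorname{dist}(\lambda,\sigma(-A))\geq L^{-1}(2\Re\lambda)^{1/2},\qquad\Re\lambda>0.\]
If $z\in\sigma(-A)$, then $\Re z\leq0$, and taking $\lambda=\frac1{2L^2}+i\Im z$ gives $\Re z\leq-\frac1{2L^2}$. The growth bound of an analytic semigroup equals the spectral bound of its generator (see \cite[Corollary IV.3.12]{EN}). Hence Theorem \ref{thm:analytic} yields $\omega_0(-A)\leq-\frac1{2L^2}$.
\end{proof}

\section{Independence of the time interval}\label{s:interval}

As in Kato's argument in \cite{Dore} and its adaptation in \cite[Theorem 5.2]{AV}, we cut $G$ into blocks of equal length. In \cite{AV} distant blocks are controlled by analyticity. Here the semigroup law suffices.

\begin{theorem}\label{thm:interval}
In the setting of Theorem \ref{thm:analytic}, one has $A\in\SMR(p,T')$ for every $T'\in(0,\infty)$. Moreover, $A\in\SMR(p,\infty)$ if and only if $\omega_0(-A)<0$.
\end{theorem}

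\begin{proof}
By density and the closedness of $B$, it is enough to check \eqref{eq:SMR} for adapted step processes $G$ with values in $H\otimes D(A)$, extended by zero to $\R_+$. For such $G$ put
\[Q_G(t)=\|s\mapsto S(t-s)BG(s)\|_{\gamma(L^2(0,t;H),X)}.\]
The It\^o isomorphism in UMD spaces \cite{NVW07} states that
\begin{equation}\label{eq:isomorphism}
\E\|B(S\diamond G)(t)\|^p\eqsim_{p,X}\E\,Q_G(t)^p.
\end{equation}
Fix $\tau\in(0,\infty)$ with $2\tau\leq T$, and write $\|G\|_p$ for the norm in $L^p(\R_+;\gamma(H,X))$. By \eqref{eq:SMR} and \eqref{eq:isomorphism}, there is a $C'$ such that $\|Q_G\|_{L^p(0,2\tau)}\leq C'\|G\|_p$ for all deterministic $G$.

Let $G$ be deterministic. For $j\geq0$ put $I_j=(j\tau,(j+1)\tau]$ and $G_j=\one_{I_j}G$. Then $Q_{G_j}$ vanishes on $(0,j\tau]$, and a translation gives
\[\|Q_{G_j}\|_{L^p(I_j\cup I_{j+1})}\leq C'\|G_j\|_p.\]
If $t\in I_{j+1}$, then $G_j$ vanishes after time $t$, so that $Q_{G_j}(t+u)\leq\|S(u)\|Q_{G_j}(t)$ for $u\geq0$. With $a_0=1$ and $a_k=\|S((k-1)\tau)\|$ for $k\geq1$, it follows that
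\[\|Q_G\|_{L^p(I_n)}\leq\sum_{j=0}^n\|Q_{G_j}\|_{L^p(I_n)}\leq C'\sum_{j=0}^na_{n-j}\|G_j\|_p,\qquad n\geq0.\]
Young's inequality for sequences now yields
\[\|Q_G\|_{L^p(0,m\tau)}\leq C'\Big(\sum_{0\leq k<m}a_k\Big)\|G\|_p,\qquad m\in\N\cup\{\infty\}.\]
The sum is finite if $m<\infty$, and also for $m=\infty$ if $\omega_0(-A)<0$. For random $G$ we apply this estimate pathwise and use \eqref{eq:isomorphism}. This gives \eqref{eq:SMR} on every bounded interval, and on $\R_+$ if $\omega_0(-A)<0$. The remaining implication is Proposition \ref{prop:stability}.
\end{proof}

\end{document}
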